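# The expressive power of Elementary and Light Affine Logic without polymorphism

Claude

*Autonomous unpublished manuscript*

**Abstract**

Elementary and light affine types can be inferred efficiently when they contain no quantifiers. We determine exactly what the programs accepted in this way can compute. On Church-encoded trees, the system $EAL^\star$ defines the compositions of macro tree transducers. On Church-encoded words, propositional Light Affine Logic and its fragment DLAL both define the polyregular functions. With recursive definitions, $EAL^\star$ programs of depth $n$ generate the same trees as safe recursion schemes of order $n+1$. Girard's stratification and the safety condition of higher-order grammars therefore have the same expressive power, level by level.

## 1 Introduction

Light logics [Gir98, AR02, DJ03] can serve as type systems for the ordinary lambda-calculus, and a typing is then a certificate of complexity. In Elementary Affine Logic (EAL) it also guarantees that optimal reduction can be performed without bookkeeping [ACM00, CM01]. Baillot and Terui [BT05] showed that a simply typed term can be tested in polynomial time for a typing in the propositional system $EAL^\star$. The method was extended in [ABT07] to Dual Light Affine Logic (DLAL, [BT04]), a fragment of Light Affine Logic (LAL). Quantifiers are allowed there, but only if the user supplies a system F typing.

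The theorems which say that these logics capture elementary and polynomial time use quantifiers or recursive types. They say nothing about the propositional systems, in which inference is fully automatic. Dal Lago and Baillot [DLB06] proved that propositional LAL misses some polynomial time functions, under reasonable conditions on the encodings. To our knowledge, the class of definable functions has not been identified for either logic. It has also remained unclear whether a simply typed program that is rejected can always be rewritten into one that is accepted.

We answer these questions in terms of two notions which arose independently of light logics. The first is *safety*, the restriction on higher-order grammars that makes them equivalent to higher-order pushdown automata [Dam82, KNU02]. Blum and Ong [BO09] asked for its meaning under the Curry-Howard correspondence. The second is the class of *polyregular functions* [Boj18], the finite-state word transformations of polynomial growth.

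**Contribution.** We prove three characterizations.

- A tree function is definable in $EAL^\star$ iff it is a composition of macro tree transducers (Theorem 7).
- A tree is generated by an $EAL^\star$ recursion scheme of depth $n$ iff it is generated by a safe scheme of order $n+1$ (Theorem 9). One direction needs no change to the program: safe terms with homogeneous types are $EAL^\star$ typable as they stand (Proposition 8).
- A word function is definable in propositional LAL iff it is definable in propositional DLAL iff it is polyregular (Theorem 13).

Results on automata then transfer to the type systems. Some simply typed programs have no typable equivalent, and for recursive programs the existence of one is undecidable (Corollary 10). Also, the depth of a light typing cannot be bounded in terms of the growth of the function (Corollary 14).

The three upper bounds have a common proof. If the outermost boxes of a derivation are frozen into constants, what remains duplicates only variables of base type, and can be evaluated by a finite-state walk. The result is a tree of boxes, again over a *finite* signature, so the argument can be repeated one level deeper. In LAL a duplicable box has at most one premise. Hence only chains of boxes are copied, and this is what leads to polyregular functions.

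**Earlier work.** Hillebrand and Kanellakis [HK96] showed that simply typed predicates on Church words are regular. Nguyễn, Noûs and Pradic [NNP20] characterized the regular functions by a linear calculus, and Nguyễn [Ngu19] encoded compositions of word transducers in simple types. The closest work is that of Nguyễn and Vanoni [NV25]. They simulate almost affine transducers by tree-walking transducers and, in an unstratified calculus, treat one further level of exponentials. Our Lemma 3 is a many-sorted form of their first result, proved by a typing argument in the manner of Kanazawa [Kan17]. Evaluation by increasing depth is due to Girard [Gir98].

**Outline.** Section 2 gives the definitions and the results we quote. Section 3 decomposes typed programs into layers. Sections 4 and 5 treat the elementary and the light systems respectively.

**Notations.** We write $A^m \multimap B$ for $A \multimap \cdots \multimap A \multimap B$ with $m$ copies of $A$. The *erasure* $A^-$ of a formula is the simple type obtained by deleting its modalities. Words are identified with unary trees ending in a leaf $\epsilon$. MSO stands for monadic second-order logic.

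## 2 Type systems and transducers

### 2.1 Typing rules

The formulas of LAL are given by
$$A, B ::= \alpha \mid A \multimap B \mid {!A} \mid \S A,$$
and those of EAL are the ones without $\S$. We fix an atom $o$. The rules are shown in Figure 1, where contexts separated by a comma have no variable in common.

$$\frac{}{x:A \vdash x:A} \qquad \frac{\Gamma \vdash M:B}{\Gamma, x:A \vdash M:B} \qquad \frac{\Gamma, x_1:{!A},\dots,x_n:{!A} \vdash M:B}{\Gamma, x:{!A} \vdash M[x/x_1,\dots,x/x_n]:B}$$

$$\frac{\Gamma, x:A \vdash M:B}{\Gamma \vdash \lambda x.M : A \multimap B} \qquad \frac{\Gamma_1 \vdash M:A\multimap B \quad \Gamma_2 \vdash N:A}{\Gamma_1,\Gamma_2 \vdash M\,N:B}$$

$$\frac{\Gamma_1 \vdash M_1:\dagger_1 A_1 \ \cdots\ \Gamma_n \vdash M_n:\dagger_n A_n \qquad x_1:A_1,\dots,x_n:A_n \vdash P:B}{\Gamma_1,\dots,\Gamma_n \vdash P[M_i/x_i]:\dagger B}\ (\text{box})$$

Figure 1: Typing rules.

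In EAL all the modalities in (box) are $!$. In LAL there are two kinds of boxes:

- a $\S$-box has $\dagger=\S$ and arbitrary $\dagger_i$;
- a $!$-box has $\dagger={!}$ and $n \le 1$, with $\dagger_1={!}$ if $n=1$.

The last premise of (box) is its *content*. The *depth* of a derivation is the largest number of nested contents in it.

The system $EAL^\star$ of [BT05] requires each contraction to be the last rule or to be followed by the abstraction of its variable. The derivations we construct satisfy this condition, and our upper bounds do not use it. Allowing sharing would not change the results, since a shared subterm can be passed as the argument of a $\beta$-redex.

DLAL embeds in LAL by reading $A \Rightarrow B$ as ${!A} \multimap B$. Conversely, the light derivations we construct are DLAL derivations. They use $!$ only on hypotheses and immediately to the left of $\multimap$, their $!$-boxes are arguments of applications, and the $!$-premises of their boxes are variables.

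One box suffices to *lift* a closed term $N : A^m \multimap B$ to $\lambda \vec x.\,N\vec x : (\dagger A)^m \multimap \dagger B$. For $\dagger={!}$ in LAL this requires $m \le 1$.

### 2.2 Definable functions

Let $\Sigma=\{f_1,\dots,f_n\}$ be a ranked alphabet with arities $m_1,\dots,m_n$. A tree $t$ is encoded by $\underline t=\lambda f_1\dots f_n.\,t$. For every $A$, this term has the EAL type
$$T_\Sigma[A] = {!(A^{m_1}\multimap A)} \multimap \cdots \multimap {!(A^{m_n}\multimap A)} \multimap {!A}.$$
A word $a_1\cdots a_l$ is encoded by $\lambda \vec a.\lambda z.\,a_1(\cdots(a_l\,z))$. This term has the LAL type
$$W_\Sigma[A] = {!(A\multimap A)} \multimap \cdots \multimap {!(A \multimap A)} \multimap \S(A\multimap A).$$

**Definition 1** *A function $g$ from $\Sigma$-trees to $\Delta$-trees is* definable in $EAL^\star$ *if there is a closed term $M : {!^j}T_\Sigma[A] \multimap {!^k}T_\Delta[o]$, for some $A,j,k$, such that $M\,\underline t =_\beta \underline{g(t)}$ for all $t$. A word function is* definable in LAL *(or DLAL) if the same holds for a term $M : \dagger_1\cdots\dagger_j W_\Sigma[A] \multimap \S^k W_\Delta[o]$. The* depth *of such a definition is the maximum of $j$, $k$ and the depth of the derivation.*

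An *algebra* on a formula $B$ is a family of closed terms $h_f : B^m \multimap B$, one for each symbol $f$ of arity $m$. We write $h(t)$ for the term obtained from $t$ by replacing each $f$ with $h_f$. The Church constructors form algebras with $h(t)=_\beta \underline t$. On $T_\Sigma[A]$ they are
$$\lambda x_1\dots x_m.\lambda \vec f.\ f\,(x_1\vec f)\cdots(x_m\vec f).$$
On $W_\Sigma[A]$ they are $\lambda x.\lambda\vec a.\lambda z.\,a\,(x\,\vec a\,z)$ and $\lambda \vec a.\lambda z.z$.

For the lower bounds we use the following notion, in which $\dagger$ is $!$ for $EAL^\star$ and $\S$ for DLAL. A function $g$ is *transferable* if, for every algebra $h$ for its output alphabet on any formula $B$, there are an algebra $h'$ for its input alphabet on some formula $A$ and a closed term $\mathit{out} : A \multimap \dagger^k B$ such that
$$\mathit{out}\ h'(t) =_\beta h(g(t)) \quad\text{for all } t.$$

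**Lemma 1** *Transferable functions are closed under composition, and they are definable.*

*Proof.* For $g_2\circ g_1$, transfer $h$ along $g_2$, and then transfer the resulting algebra along $g_1$. Compose $\mathit{out}_1$ with $\mathit{out}_2$ lifted $k_1$ times.

For definability, let $h$ be the Church constructors. For trees take $M=\lambda x.\,\mathit{out}\,(x\,h'_{f_1}\cdots h'_{f_n})$. For words take $M=\lambda x.\,\mathit{out}\,(x\,h'_{a_1}\cdots h'_{a_n}\,h'_\epsilon)$. The closed arguments of $x$ of $!$-type are boxes without premises. One more box applies $\mathit{out}$, and in the case of words it also supplies $h'_\epsilon$. ∎

### 2.3 Transducers and schemes

A *partial tree* is a finite or infinite tree which may have leaves $\bot$. Partial trees form a cpo under the prefix order.

A *tree-walking transducer* is a deterministic finite-state device placed on a node of its input. It sees the label and the child number of this node. It either moves to a neighbouring node, or stays, or emits an output symbol and starts one process for each child of that symbol. A process which blocks, meets a leaf $\bot$, or runs forever without emitting produces $\bot$. The function computed in this way is continuous.

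A (total deterministic) *macro tree transducer* has finitely many states $q$, each with a number $p_q$ of parameters. The initial state $q_0$ has none. For each $q$ and each input symbol $f$ there is one rule
$$q(f(x_1,\dots,x_m),y_1,\dots,y_{p_q}) \to e_{q,f}.$$
Here $e_{q,f}$ is built from output symbols, the $y_i$, and calls $q'(x_j,\dots)$.

The order of a simple type is given by $ord(o)=0$ and $ord(A\to B)=\max(ord(A)+1,ord(B))$. A type $A_1\to\cdots\to A_m\to o$ is *homogeneous* if the $A_i$ are homogeneous and $ord(A_1)\ge\cdots\ge ord(A_m)$.

A *recursion scheme* is a finite system of simply typed equations $F=M_F$, over first-order constants called terminals, with a start symbol $S:o$. It generates the partial tree denoted by $S$ in its least solution. Its order is the largest order of a nonterminal $F$. It is *safe* if:

- its types are homogeneous;
- each $M_F$ has the form $\lambda\vec x.\,e$, with $e$ applicative and of type $o$;
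- every subterm $Q$ of $e$ in argument position contains only parameters $x_i$ of order at least $ord(Q)$.

We quote three results.

**Fact A** [EV85, EIM21]. *A total function on finite trees is a composition of tree-walking transducers iff it is a composition of macro tree transducers.*

**Fact B** [KNU02, Cau02, CW03]. *Safe schemes of order 0 generate the regular trees. If $t$ is generated by a safe scheme of order $n$, then the unfolding of any deterministic graph obtained from $t$ by an MSO transduction is generated by a safe scheme of order $n+1$.*

Fact B applies to the image of $t$ under a tree-walking transducer, with $\bot$ treated as a terminal. The graph consists of the emitting configurations and one vertex $\bot$.

**Fact C** [Boj18, BKL19]. *The following two classes of word functions coincide, and are called* polyregular.

1. *The closure under composition of the sequential functions, iterated reversal and squaring.*
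2. *The MSO interpretations. Their output positions are tagged $k$-tuples of input positions, and the set of these tuples, their labels and their order are MSO-definable.*

Iterated reversal maps $w_1|\cdots|w_n$ to the word in which each $w_i$ is reversed. Squaring maps a word of length $n$ to the concatenation of $n$ copies of it, with the $i$-th letter marked in the $i$-th copy.

## 3 Removing one layer of boxes

### 3.1 Interpretations

Fix an output alphabet $\Delta$. In this section terms may contain its symbols as constants. A constant $\delta$ of arity $m$ is typed by an axiom $\vdash \delta : (!^q o)^m \multimap {!^q o}$. Any $q\ge 0$ is allowed in EAL, and only $q=0$ in LAL. The types with $q>0$ are those of the lifted constant.

**Definition 2** *Let $\Sigma$ be a finite many-sorted signature with a distinguished sort $s_0$. An* interpretation *$I$ of $\Sigma$ gives a formula $I(s)$ for each sort. For each symbol $f : s_1\times\cdots\times s_m\to s$ it gives a closed term $I(f)$, with a derivation of*
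$$\vdash I(f) : I(s_1)\multimap\cdots\multimap I(s_m)\multimap I(s).$$
*We require $I(s_0)={!^k o}$ in EAL and $I(s_0)=\S^k o$ in LAL, for some $k$. The depth of $I$ is the largest depth of these derivations.*

Interpret simple types by continuous functions, with every atom denoting the cpo of partial $\Delta$-trees. The terms $I(f)$ then make the cpos of the types $I(s)^-$ into a continuous $\Sigma$-algebra. We write $[\![I]\!]$ for the strict continuous homomorphism from partial $\Sigma$-trees to this algebra.

At sort $s_0$, it maps trees to trees. If $t$ is finite and has no $\bot$, then $[\![I]\!](t)$ is the normal form of the term $I(t)$.

An *almost affine translation* $J$ from $\Sigma$ to a many-sorted signature $\Sigma'$ is defined in the same way, with these changes:

- each $J(s)$ is a simple type whose base types are the sorts of $\Sigma'$, and $J(s_0)$ is a base type;
- each $J(f)$ is a closed simply typed term with constants from $\Sigma'$;
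- in $J(f)$, every variable of arrow type occurs at most once.

Interpreting each base type by the partial $\Sigma'$-trees of that sort gives a continuous map $[\![J]\!]$.

**Lemma 2 (Surface)** *For every interpretation $I$ of $\Sigma$ there are a finite signature $\Sigma'$, an almost affine translation $J$ from $\Sigma$ to $\Sigma'$, and an interpretation $I'$ of $\Sigma'$ in the same logic, such that $[\![I]\!]=[\![I']\!]\circ[\![J]\!]$. If $I$ has depth $n+1$, then $I'$ has depth at most $n$. If $I$ has depth $0$, then $[\![I']\!]$ only renames symbols.*

*Proof.* The sorts of $\Sigma'$ are the atoms and the formulas $\dagger B$ which occur in $I$. The distinguished sort is $I(s_0)$. Every formula $A$ of $I$ can then be read as a simple type $\lfloor A\rfloor$ over these sorts, by reading the occurrences of $\multimap$ outside all modalities as arrows.

From a derivation of $\Gamma\vdash M:B$ we define a term $\lfloor M\rfloor$ of type $\lfloor B\rfloor$. The definition follows the term construction of every rule, except in two cases.

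- A box as in Figure 1 gives $b\,\lfloor M_1\rfloor\cdots\lfloor M_n\rfloor$, where $b : \dagger_1A_1\times\cdots\times\dagger_nA_n\to\dagger B$ is a new symbol of $\Sigma'$. We do not enter the content, and we set $I'(b)=\lambda x_1\dots x_n.P$.
- A constant axiom gives a symbol $\delta^q$ whose arguments and result have sort $!^qo$. We set $I'(\delta^q)=\delta$, typed with exponent $\max(q-1,0)$.

Put $J(s)=\lfloor I(s)\rfloor$ and $J(f)=\lfloor I(f)\rfloor$. Contraction applies only to formulas $!A$, which are base types. So $J$ is almost affine.

Put $I'(\dagger B)=B$ and $I'(\alpha)=\alpha$. The derivations of the contents, followed by abstractions, make $I'$ an interpretation of the stated depth. If there are no boxes, then $\Sigma'$ has only the symbols $\delta^q$.

By induction on derivations, replacing each symbol $b$ of $\Sigma'$ by $I'(b)$ turns $\lfloor M\rfloor$ into a term that $\beta$-reduces to $M$.

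Consider now the logical relation between the two models whose base case, at each sort of $\Sigma'$, is the graph of $[\![I']\!]$. At every type it contains $(\bot,\bot)$ and is closed under directed suprema. It relates each $b$ to $I'(b)$, because $[\![I']\!]$ is a homomorphism. By the fundamental lemma of logical relations, it relates $J(f)$ to $I(f)$. So it relates $[\![J]\!](t)$ to $[\![I]\!](t)$, for finite $t$ by induction and for all $t$ by continuity. At sort $s_0$ this is the required equation. ∎

### 3.2 Evaluation by walking

**Lemma 3 (Walk)** *If $J$ is an almost affine translation, then $[\![J]\!]$ is computed by a tree-walking transducer.*

*Proof.* By continuity it suffices to consider finite partial trees $t$. Let $E$ be the term $J(t)$, in which a leaf $\bot$ is translated by $\lambda\vec x.\bot$, with $\bot$ a nullary constant. Then $[\![J]\!](t)$ is the normal form of $E$.

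We build a graph. Its vertices are the pairs $(N,\pi)$, where $N$ is an occurrence of a subterm of $E$ and $\pi$ is an occurrence of a base type in the type of $N$. A vertex is positive or negative according to the usual polarity of $\pi$. In a type $A\to B$, we write $0\pi$ for the positions in $A$ and $1\pi$ for the positions in $B$. There are four kinds of edges:

1. between $(N\,P,\pi)$ and $(N,1\pi)$;
2. between $(\lambda x.N,1\pi)$ and $(N,\pi)$;
3. between $(N,0\pi)$ and $(P,\pi)$, for each application $N\,P$;
4. between $(\lambda x.N,0\pi)$ and $(x',\pi)$, for each occurrence $x'$ of $x$.

An edge of kind 1 or 2 has ends of equal polarity. We direct it towards the immediate subterm if they are positive, and away from it otherwise. An edge of kind 3 is directed from its negative end to its positive end. An edge of kind 4 is directed from its positive end to its negative end.

Every vertex has at most one outgoing edge. For a negative vertex, this edge is determined by the parent of the subterm. For a positive vertex, it is determined by the subterm itself. The only case to examine is a positive vertex $(\lambda x.N,0\pi)$. There $\pi$ is negative, so $x$ has an arrow type and occurs at most once.

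Consequently, a connected component which contains a sink contains no other sink, and all its paths lead to that sink. The result position of an occurrence of a constant is a sink.

Now retype $E$. Take the connected components as base types, replace each position by its component, and regard distinct occurrences of constants as distinct constants. The edges are exactly the equations imposed by the typing rules, so this is a correct simple typing.

By subject reduction, the normal form of $E$ has the same type under the same assignment to constants. This normal form is a tree. Any of its subtrees of type $\gamma$ begins with a constant whose result position lies in $\gamma$, and that position is the unique sink of $\gamma$. The normal form is therefore produced by the following procedure.

> Start at the only vertex of the whole term $E$. Follow the edges up to the sink. Emit its constant, and start again from each argument position of that occurrence.

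Each vertex belongs to a node of $t$: its subterm lies either in the copy of $J(f)$ at this node, or in the spine which applies this copy to the children. There are finitely many kinds of vertices. Each edge stays at its node or goes to a neighbour, and depends only on labels and child numbers. A walk which enters a term $\lambda\vec x.\bot$ cannot leave it, so it emits $\bot$. The procedure is thus a tree-walking transducer. ∎

**Theorem 4** *If $I$ is an interpretation of depth $n$ in EAL or LAL, then $[\![I]\!]$ is a composition of $n+1$ tree-walking transducers.*

*Proof.* By induction on $n$, using Lemmas 2 and 3. For $n=0$ the final renaming is performed by the transducer. ∎

We also need to pass from Definition 1 to interpretations.

**Lemma 5** *If $g$ has a definition of depth $d$, then there is an interpretation $I$ in the same logic, of depth at most $d+1$, such that $g(t)=[\![I]\!](r(t))$ for all $t$. Here $r$ is a new unary symbol.*

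*Proof.* Use two sorts. The first is interpreted by the input type of $M$, and the input symbols by the Church constructors lifted $j$ times. In LAL these constructors have arity at most one, so they can be lifted.

The second sort is $s_0$, interpreted by $!^{k+1}o$ or $\S^{k+1}o$. Let $I(r)=\lambda x.\,M\,x\,\vec\delta$, where $\vec\delta$ lists the output constants, with $\epsilon$ last in the case of words. Under $k$ boxes, a variable of type $T_\Delta[o]$ or $W_\Delta[o]$ is applied to these constants, which takes boxes nested one level further. ∎

The proof uses only that the input constructors are typable. So the upper bounds below hold for every input encoding with this property.

## 4 Elementary affine logic and safety

### 4.1 Functions

**Lemma 6** *Every macro tree transducer is transferable in $EAL^\star$.*

*Proof.* Let $h$ be an algebra on $B$, and let the states be $q_0,\dots,q_r$. Put
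$$F_q=({!B})^{p_q}\multimap{!B},\qquad A=({!F_{q_0}}\multimap\cdots\multimap{!F_{q_r}}\multimap{!!B})\multimap{!!B}.$$
Let $E_{q,f}$ be obtained from $\lambda\vec y.\,e_{q,f}$ by replacing each output symbol $\delta$ with $h_\delta$, and each call head $q'(x_j,\cdot)$ with a variable $u_{j,q'}$.

Rename the occurrences of the variables $u_{j,q'}$ apart, and give them the types $F_{q'}$. Give the $y_i$ the type $!B$. Every subexpression of $e_{q,f}$ then has type $!B$, using one box for each output symbol. Hence $E_{q,f}:F_q$. One more box gives $E_{q,f}:{!F_q}$ from the hypotheses $u_{j,q'}:{!F_{q'}}$, and these can be contracted. So we may define
$$h'_f=\lambda x_1\dots x_m.\lambda k.\ x_1\big(\lambda\vec u_1.\cdots x_m(\lambda\vec u_m.\ k\,E_{q_0,f}\cdots E_{q_r,f})\cdots\big)\ :\ A^m\multimap A,$$
$$\mathit{out}=\lambda x.\,x\,(\lambda\vec u.\,u_{q_0})\ :\ A\multimap{!!B}.$$
By induction on $t$, we have $h'(t)=_\beta\lambda k.\,k\,G_{q_0}\cdots G_{q_r}$. Here $G_q$ is the result of state $q$ on $t$, written with $h$ and abstracted over its parameters. In particular $\mathit{out}\,h'(t)=_\beta h(g(t))$, where $g$ is the function of the transducer. ∎

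**Theorem 7** *A tree function is definable in $EAL^\star$ iff it is a composition of macro tree transducers.*

*Proof.* The map $t\mapsto r(t)$ is a tree-walking transducer. So a definable function is such a composition by Lemma 5, Theorem 4 and Fact A. The converse follows from Lemmas 6 and 1. ∎

By [EV88], these are also the functions of total deterministic high level tree transducers, which are the transducer form of safe schemes. We now show that the connection with safety is direct.

### 4.2 Safe terms are typable

We recall the criterion of [BT05, Theorem 7]. A *pseudo-term* is a lambda-term with doors $!$ and $\bar{!}$ inserted above some subterms. The *height* of a point in it is the number of doors $!$ minus the number of doors $\bar{!}$ on the path from the root to that point. Suppose that each variable is given a formula, and that the following conditions hold.

- *Bracketing.* All heights are nonnegative, and free variables occur at height $0$.
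- *Scope.* Each bound variable occurs at the height of its binder, and the path between them never goes below this height.
- *Typing.* Abstractions and applications are well typed when a door $!$ adds one $!$ to the type and a door $\bar{!}$ removes one. Every variable with several occurrences has a type of the form $!A$.

Then the term is typable in $EAL^\star$ with these types. The boxes of the derivation are the doors $!$, so its depth is the maximal height.

Call a simply typed term *ordered* if all its types are homogeneous and the following holds:

> For every subterm $P\,Q$ or $\lambda y.P$, each variable which is free in this subterm and bound in the whole term has order at least $ord(Q)$, respectively $ord(y)$.

The right-hand sides $\lambda\vec x.e$ of a safe scheme are ordered. For the abstractions this is homogeneity. An application in $e$ has the form $v\,Q_1\cdots Q_i$, where $ord(v)>ord(Q_i)$ and $ord(Q_1)\ge\cdots\ge ord(Q_i)$. By safety, the parameters in each $Q_j$ have order at least $ord(Q_j)$, and hence at least $ord(Q_i)$. The same argument applies to the terms of the safe lambda-calculus [BO09] with homogeneous types.

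For homogeneous types define
$$o^\circ=o,\qquad (A\to B)^\circ={!A^\circ}\multimap{!^{\,ord(A\to B)-ord(B)}}B^\circ .$$
Note that homogeneity gives $ord(A\to B)=ord(A)+1$.

**Proposition 8** *Let $n\ge1$ and put $\ell(A)=n-ord(A)$. Let $M:C$ be an ordered term whose subterms have order at most $n$, and whose free variables $z_i:C_i$ occur once each. Then*
$$z_1:{!^{\ell(C_1)}}C_1^\circ,\ \dots,\ z_m:{!^{\ell(C_m)}}C_m^\circ\ \vdash\ M:{!^{\ell(C)}}C^\circ$$
*has an $EAL^\star$ derivation of depth at most $n-1$.*

*Proof.* Give each bound variable $x:A$ the formula $!A^\circ$. Prescribe heights as follows.

- An application $P\,Q$ with $P:A\to B$ has height $\ell(A\to B)=\ell(A)-1$.
- An abstraction of type $A\to B$ has the same height $\ell(A)-1$.
- An occurrence of a bound variable $x:A$ has height $\ell(A)-1$.
- An occurrence of a free variable has height $0$.

Above each node insert doors of one kind only, as many as are needed to reach its height from that of its parent. For the root, start from $0$. All heights lie between $0$ and $n-1$, so bracketing holds.

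Consider a node strictly between the binder of $x:A$ and an occurrence of $x$. It is an application or an abstraction in which $x$ is free. Its height is $\ell(A')-1$, where $A'$ is the type of its argument or of its bound variable. Since $M$ is ordered, $ord(A')\le ord(A)$. This height is therefore at least that of the binder, and the scope condition holds.

For the typing condition, we show by induction that a subterm of simple type $A$, seen at height $i$, has the formula $!^{\ell(A)-i}A^\circ$. This is true of the variables.

Doors preserve the statement as long as $i\le\ell(A)$. This inequality holds at the node itself and at its parent, hence also in between. For instance, below an application of height $\ell(A\to B)$ the two types have levels $\ell(A\to B)$ and $\ell(A)=\ell(A\to B)+1$. The type $B$ of its result, which is also the type of the body in an abstraction, has $\ell(B)\ge\ell(A\to B)$.

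Finally, at height $\ell(A\to B)$ a function has the formula $(A\to B)^\circ$, its argument or bound variable has $!A^\circ$, and its result or body has $!^{ord(A\to B)-ord(B)}B^\circ$. These formulas match. ∎

In particular, by [ACM00, CM01], the abstract part of Lamping's algorithm correctly evaluates every closed safe term with homogeneous types.

### 4.3 Recursion schemes

**Definition 3** *A recursion scheme is an* $EAL^\star$ scheme of depth $n$ *if each nonterminal $F$ can be given a formula $A_F$ such that:*

- *$A_S={!^ko}$ for some $k$;*
- *after renaming the occurrences of nonterminals apart, each $M_F$ has an $EAL^\star$ derivation of type $A_F$ and depth at most $n$, in the context where every occurrence of $G$ has the formula $A_G$.*

*Terminals are typed as in Section 3.1.*

**Theorem 9** *For every $n\ge0$, a partial tree is generated by an $EAL^\star$ scheme of depth $n$ iff it is generated by a safe scheme of order at most $n+1$.*

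*Proof.* Consider a safe scheme of order at most $n+1$. Apply Proposition 8, with $n+1$ in place of $n$, to each right-hand side. The occurrences of terminals and nonterminals are treated as free variables. This gives derivations of depth at most $n$, with $A_F={!^{\ell(C)}}C^\circ$ for $F:C$.

A terminal of arity $m\ge1$ receives the formula $!^n(({!o})^m\multimap{!o})$, which the constant has by $n$ nested boxes. A nullary terminal receives $!^{n+1}o$, which the constant has by an axiom. The axioms for free variables lie outside all contents. So we can replace them by these derivations without exceeding depth $n$.

Conversely, consider an $EAL^\star$ scheme of depth $n$. Take one sort for each nonterminal. For each $F$, take one symbol $c_F:G_1\times\cdots\times G_m\to F$, where $G_1,\dots,G_m$ are the occurrences of nonterminals in $M_F$. Put $I(F)=A_F$, and let $I(c_F)$ be $M_F$ abstracted over these occurrences. This is an interpretation of depth at most $n$.

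There is exactly one tree $t$ of sort $S$ without $\bot$, and it is regular. The images under $[\![I]\!]$ of its truncations are the Kleene approximants of the least solution. So the scheme generates $[\![I]\!](t)$. By Theorem 4 and Fact B, a safe scheme of order $n+1$ generates this tree with $\bot$ as a terminal. It remains to replace that terminal by a diverging nonterminal. ∎

We can now say what happens when typing fails. The next statement combines our characterizations with three results from the literature, each recalled where it is used.

**Corollary 10**

1. *Some simply typed scheme generates a tree which no $EAL^\star$ scheme generates.*
2. *It is undecidable whether the tree of a given simply typed scheme is generated by some $EAL^\star$ scheme.*
3. *Some function from Church numerals to Church trees is definable with simple types, but not in $EAL^\star$.*

*Proof.* 1. Parys [Par20] gives a language $U$ over a finite alphabet $X$ with the following property. Let $t_U$ be the complete $X$-branching tree whose node $w$ is labelled *yes* or *no* according to whether $w\in U$. Then $t_U$ is generated by a scheme of order 2, but by no safe scheme. Apply Theorem 9.

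2. Xiao and Sun [XS26] prove that it is undecidable whether two safe schemes generate the same tree, even when their trees $u,u'$ contain no $\bot$. Given such a pair, take a new terminal $c$. In the scheme for $t_U$, replace *yes* by $\lambda\vec x.\,c\,u\,\vec x$ and *no* by $\lambda\vec x.\,c\,u'\,\vec x$. Call the resulting tree $t$.

If $u=u'$, then $t$ is generated by the safe scheme for $u$ together with the rule $S=c\,u\,S\cdots S$. If $u\ne u'$, the two trees have different labels at some common address. A tree-walking transducer which inspects this address recovers $t_U$ from $t$. By Fact B, no safe scheme then generates $t$. Theorem 9 concludes the reduction.

3. By [Uns26], some higher-order grammar generates a word language $L$ which is not context-sensitive. View it as a scheme with a binary terminal for choice. Replace each recursion by $n$-fold iteration from $\bot$, and let $t_n$ be the resulting finite tree, with $\bot$ as an ordinary symbol. After adding dummy arguments, all the iterations take place at one type. So $n\mapsto t_n$ is definable with simple types.

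The $t_n$ converge to the tree of the scheme. Hence $L$ is obtained from them by nondeterministic tree-walking transducers, which resolve the choices and read off the word. The output languages of compositions of such transducers are context-sensitive [EIM21]. By Theorem 7 and Fact A, the function $n\mapsto t_n$ is not definable in $EAL^\star$. ∎

## 5 Light affine logic and polyregular functions

### 5.1 Soundness

The intermediate results in Theorem 4 are trees, even when the input and output are words. We therefore need a class of tree functions which is closed under composition and which gives MSO interpretations on words.

**Definition 4** *A function $g$ on finite trees is* tame *if there are a number $k$, a finite set of tags and, for each $t$, an injective coding of the nodes of $g(t)$ by tagged $k$-tuples of nodes of $t$, with the following property. For every MSO formula $\varphi(x_1,\dots,x_n)$ with first-order free variables, the relation "these tuples code nodes of $g(t)$ that satisfy $\varphi$" is definable in $t$ by an MSO formula independent of $t$.*

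Tame functions are closed under composition: compose the codings and translate formulas twice. A tame function from words to words is an MSO interpretation. To see this, apply the definition to the formulas expressing the labels and the order.

**Lemma 11** *If $J$ is obtained by Lemma 2 from an LAL interpretation, then $[\![J]\!]$ is tame on finite trees without $\bot$.*

*Proof.* Let $s=[\![J]\!](t)$. We use the graph built in the proof of Lemma 3. Each node of $s$ is emitted by an occurrence of a constant in $J(t)$, and such an occurrence is a tagged node of $t$. The relation "the $i$-th argument of the occurrence $c$ leads to the occurrence $c'$" is reachability in the graph. It is therefore MSO-definable in $t$, and so is the occurrence which emits the root.

Call a sort *duplicable* if it has the form $!A$. The only symbols of duplicable sort are $!$-boxes. They have at most one argument, and its sort is again duplicable. The sort of the root is $\S^ko$, which is not duplicable. So $s$ consists of a *trunk*, formed by the nodes of non-duplicable sort and containing the root, from which hang *chains* of nodes of duplicable sort.

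*No occurrence emits two nodes of the trunk.* Several edges of the graph can enter one vertex only at the binder of a repeated variable, and such a variable has a duplicable sort. Edges preserve sorts. So a component of non-duplicable sort which contains a sink is a simple path. It has only one source.

The vertex of the whole term and the argument positions of constants are sources. Hence an occurrence of non-duplicable sort is reached from at most one of them. Suppose it emitted two distinct nodes. Then neither is the root, and they are children, with the same index, of two distinct trunk nodes emitted by a single occurrence. A pair closest to the root gives a contradiction.

*No occurrence emits two nodes of the same chain.* Otherwise the deterministic procedure would loop, and $s$ would be infinite.

We can thus code a trunk node by its occurrence $c$. We code a chain node by a triple $(c,i,c')$, where the chain hangs from the $i$-th argument of $c$, and $c'$ emits the node. The set of codes is MSO-definable by reachability.

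Let $\varphi(x_1,\dots,x_n)$ be given. Take a deterministic bottom-up automaton which accepts the trees with $n$ marked nodes that satisfy $\varphi$. Fix $c$, $i$ and the codes of the marked nodes. The marks on the chain $(c,i)$ are those whose code begins with $(c,i)$. A run of the automaton on this single chain is a colouring of its occurrences, because they are distinct. So the statement "the automaton reaches state $q$ at the top of the chain $(c,i)$" is MSO-definable in $t$, with $c$ and the codes as free variables.

In the same way, a run on the trunk is a colouring of occurrences. Its correctness at $c$ depends on the colours of the children of $c$ in the trunk and on the states at the tops of the chains below $c$. We have just defined the latter. Acceptance is therefore MSO-definable in $t$. ∎

### 5.2 Completeness

**Lemma 12** *Sequential functions, iterated reversal and squaring are transferable in DLAL.*

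*Proof.* Let $h$ be an algebra on $B$. For a word $u=b_1\cdots b_l$, write $h_u\,N$ for $h_{b_1}(\cdots(h_{b_l}N))$. Let $\mathit{id}=\lambda z.z$.

*Sequential functions.* Let the states be $0,\dots,r$, with $0$ initial. On reading $a$ in state $q$, the transducer writes $u(q,a)$ and moves to $q\cdot a$. At the end of the input it writes $u(q)$. Take $A=(({!B})^{r+1}\multimap\S B)\multimap\S B$ and
$$h'_a=\lambda x.\lambda k.\ x\,\big(\lambda v_0\dots v_r.\ k\,(h_{u(0,a)}v_{0\cdot a})\cdots(h_{u(r,a)}v_{r\cdot a})\big),$$
$$h'_\epsilon=\lambda k.\ k\,(h_{u(0)}h_\epsilon)\cdots(h_{u(r)}h_\epsilon),\qquad \mathit{out}=\lambda x.\,x\,(\lambda\vec v.\,v_0).$$
Each argument of $k$ has at most one free variable, occurring once, so it is a $!$-box. In $\mathit{out}$, a $\S$-box takes $v_0:{!B}$ to $\S B$. By induction on $w$, the term $h'(w)$ passes to $k$ the outputs produced on $w$ from each of the states.

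*Iterated reversal.* Take $A=(B\multimap B)\multimap B$ and, for letters $a$ other than the separator,
$$h'_a=\lambda x.\lambda u.\ x\,(\lambda z.\,h_a(u\,z)),\qquad h'_{|}=\lambda x.\lambda u.\ u\,(h_{|}(x\,\mathit{id})),$$
$$h'_\epsilon=\lambda u.\,u\,h_\epsilon,\qquad \mathit{out}=\lambda x.\,x\,\mathit{id}.$$
These terms are linear. The argument $u$ prepends the reverse of the part of the current factor that has already been read.

*Squaring.* Write $\hat a$ for the marked copy of $a$. Take
$$A={!(B\multimap B)}\multimap\big({!(B\multimap B)}\multimap\S B\multimap\S B\big)\multimap\S B,$$
$$h'_a=\lambda x.\lambda p.\lambda k.\ x\ \big(\lambda z.\,p\,(h_a z)\big)\ \Big(\lambda s.\lambda y.\ k\ \big(\lambda z.\,h_a(s\,z)\big)\ \big(p\,(h_{\hat a}(s\,y))\big)\Big),$$
$$h'_\epsilon=\lambda p.\lambda k.\ k\ \mathit{id}\ h_\epsilon,\qquad \mathit{out}=\lambda x.\ x\ \mathit{id}\ (\lambda s.\lambda y.\,y).$$
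The terms $\lambda z.\,p(h_az)$ and $\lambda z.\,h_a(s\,z)$ are $!$-boxes, with premises $p$ and $s$ respectively. The term $p(h_{\hat a}(s\,y))$ is a $\S$-box with premises $p$, $s$ and $y$. Only $p$ and $s$ are contracted.

Suppose $p$ prepends a word $u$. By induction on $w$, the term $h'(w)\,p\,k$ is $\beta$-equal to $k\,s\,y$, where $s$ prepends $w$, and $y$ is the image under $h$ of the concatenation of the words $u\,w_1\cdots\hat w_i\cdots w_{|w|}$ for $i=1,\dots,|w|$. Taking $u$ empty gives the result. ∎

**Theorem 13** *For a word function $g$ the following are equivalent:*

1. *$g$ is definable in propositional DLAL;*
2. *$g$ is definable in propositional LAL;*
3. *$g$ is polyregular.*

*Proof.* The embedding of DLAL in LAL gives $1\Rightarrow2$.

Assume 2. By Lemma 5 and repeated use of Lemma 2, the function $g$ is the composite of the map $t\mapsto r(t)$, of translations $[\![J]\!]$ coming from LAL interpretations, and of a renaming. The first and last of these are clearly tame, and the others are tame by Lemma 11. So $g$ is an MSO interpretation, and Fact C gives 3.

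Finally, $3\Rightarrow1$ follows from Fact C and Lemmas 12 and 1. ∎

A light typing of depth $d$ certifies a polynomial bound whose degree is exponential in $d$. The characterization shows that this bound can be arbitrarily far from the truth, however the function is programmed.

**Corollary 14** *Every function definable in $EAL^\star$ or in propositional LAL is computable on a RAM in time linear in the sum of the sizes of its input and output. For every $d$, some function of quadratic growth is definable in propositional DLAL but has no LAL definition of depth at most $d$.*

*Proof.* The time bound holds for all compositions of deterministic tree-walking transducers [EIM21]. So it follows from Lemma 5 and Theorem 4.

By the same two results, a definition of depth $d$ gives a composition of at most $d+3$ tree-walking transducers. Each of them can be simulated by a deterministic macro tree transducer [EIM21]. Kiefer, Nguyễn and Pradic [KNP23] give, for every $k$, a polyregular function of quadratic growth whose range is not the output language of any composition of $k$ macro tree transducers. Take $k=d+4$, where the extra transducer turns a unary tree into a tree with the same word as its yield. Then apply Theorem 13. ∎

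## 6 Conclusion

Without quantifiers, the light logics describe finite-state computation. Elementary affine types give the compositions of macro tree transducers and, with recursion, the pushdown hierarchy level by level. Light affine types give the polyregular functions. The inference algorithm of [BT05] can thus be seen as a test for a logical form of safety. This test accepts all ordered terms and many others, yet it adds no expressive power.

Two questions remain open. First, Lamping's abstract algorithm is correct on some terms which have no EAL type. We do not know whether a simply typed program which it evaluates correctly on every input always has an $EAL^\star$ equivalent. Second, Corollary 10 uses trees as outputs. We do not know whether $EAL^\star$ defines every function from numerals to numerals that is definable with simple types.

## References

[ABT07] V. Atassi, P. Baillot, and K. Terui. Verification of Ptime reducibility for system F terms: type inference in Dual Light Affine Logic. *Logical Methods in Computer Science*, 3(4), 2007.

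[ACM00] A. Asperti, P. Coppola, and S. Martini. (Optimal) duplication is not elementary recursive. In *Proceedings POPL*, 2000.

[AR02] A. Asperti and L. Roversi. Intuitionistic light affine logic. *ACM Transactions on Computational Logic*, 3(1), 2002.

[BKL19] M. Bojańczyk, S. Kiefer, and N. Lhote. String-to-string interpretations with polynomial-size output. In *Proceedings ICALP*, 2019.

[BO09] W. Blum and C.-H. L. Ong. The safe lambda calculus. *Logical Methods in Computer Science*, 5(1), 2009.

[Boj18] M. Bojańczyk. Polyregular functions. arXiv:1810.08760, 2018.

[BT04] P. Baillot and K. Terui. Light types for polynomial time computation in lambda-calculus. In *Proceedings LICS*, 2004.

[BT05] P. Baillot and K. Terui. A feasible algorithm for typing in Elementary Affine Logic. In *Proceedings TLCA*, 2005. Numbering follows arXiv:cs/0412028.

[Cau02] D. Caucal. On infinite terms having a decidable monadic theory. In *Proceedings MFCS*, 2002.

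[CM01] P. Coppola and S. Martini. Typing lambda-terms in elementary logic with linear constraints. In *Proceedings TLCA*, 2001.

[CW03] A. Carayol and S. Wöhrle. The Caucal hierarchy of infinite graphs in terms of logic and higher-order pushdown automata. In *Proceedings FSTTCS*, 2003.

[Dam82] W. Damm. The IO- and OI-hierarchies. *Theoretical Computer Science*, 20, 1982.

[DJ03] V. Danos and J.-B. Joinet. Linear logic and elementary time. *Information and Computation*, 183, 2003.

[DLB06] U. Dal Lago and P. Baillot. On light logics, uniform encodings and polynomial time. *Mathematical Structures in Computer Science*, 16(4), 2006.

[EIM21] J. Engelfriet, K. Inaba, and S. Maneth. Linear-bounded composition of tree-walking tree transducers: linear size increase and complexity. *Acta Informatica*, 58, 2021.

[EV85] J. Engelfriet and H. Vogler. Macro tree transducers. *Journal of Computer and System Sciences*, 31, 1985.

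[EV88] J. Engelfriet and H. Vogler. High level tree transducers and iterated pushdown tree transducers. *Acta Informatica*, 26, 1988.

[Gir98] J.-Y. Girard. Light linear logic. *Information and Computation*, 143, 1998.

[HK96] G. Hillebrand and P. Kanellakis. On the expressive power of simply typed and let-polymorphic lambda calculi. In *Proceedings LICS*, 1996.

[Kan17] M. Kanazawa. Parsing and generation as Datalog query evaluation. *IfCoLog Journal of Logics and their Applications*, 4(4), 2017.

[KNP23] S. Kiefer, L. T. D. Nguyễn, and C. Pradic. Refutations of pebble minimization via output languages. arXiv:2301.09234, 2023.

[KNU02] T. Knapik, D. Niwiński, and P. Urzyczyn. Higher-order pushdown trees are easy. In *Proceedings FoSSaCS*, 2002.

[Ngu19] L. T. D. Nguyễn. Typed lambda-calculi and superclasses of regular functions. arXiv:1907.00467, 2019.

[NNP20] L. T. D. Nguyễn, C. Noûs, and C. Pradic. Implicit automata in typed λ-calculi II: streaming transducers vs categorical semantics. arXiv:2008.01050, 2020.

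[NV25] L. T. D. Nguyễn and G. Vanoni. Slightly non-linear higher-order tree transducers. In *Proceedings STACS*, 2025. arXiv:2402.05854.

[Par20] P. Parys. On the expressive power of higher-order pushdown systems. *Logical Methods in Computer Science*, 16(3), 2020.

[Uns26] Unsafe higher-order recursion schemes can generate non-context-sensitive word languages. arXiv:2612.15314, 2026.

[XS26] M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.

APPENDIX

## A Two examples

**A decoration.** Apply Proposition 8, with $n=2$, to $\lambda y.\lambda z.\,y\,(y\,z)$ of type $(o\to o)\to o\to o$. The binder $\lambda y$ and the occurrences of $y$ have height $0$. All other nodes have height $1$. We obtain
$$\lambda y.\ {!}\,\lambda z.\ (\bar{!}y)\,((\bar{!}y)\,z)\ :\ {!({!o}\multimap{!o})}\multimap{!({!o}\multimap{!o})}.$$
This is the solution $\mathbf m_2=\mathbf p_2=1$, $\mathbf m_1=\mathbf m_3=0$ of the constraints in the appendix of [BT05].

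Being ordered is not necessary for typability. In $\lambda u.\lambda v.\,u\,(\lambda y.\,v\,(\lambda z.y))$, with $y$ and $z$ of type $o$, the variable $y$ of order $0$ is free in an argument of order $1$. The term is nevertheless affine, so it is typable without any box.

**One layer of a light program.** Consider the squaring algebra of Lemma 12, with $B=o$ and the output constants as $h$. Write $P_a$ and $S_a$ for the two $!$-boxes of $h'_a$, and $C_a$ for its $\S$-box. Write $\mathit{Id}$ for the boxed identities and $\mathit{End}$ for the boxed $h_\epsilon$. The surface of $h'_a$ is
$$\lambda x.\lambda p.\lambda k.\ x\,(P_a\,p)\,\big(\lambda s.\lambda y.\ k\,(S_a\,s)\,(C_a\,p\,s\,y)\big).$$
On the input $ab$, the first layer produces the tree
$$C_a\big(\mathit{Id},\ S_b(\mathit{Id}),\ C_b(P_a(\mathit{Id}),\ \mathit{Id},\ \mathit{End})\big).$$
Its trunk consists of $C_a$, $C_b$ and $\mathit{End}$. The four chains spell the prefixes and suffixes around the two positions. The second layer opens the boxes and returns $\hat a\,b\,a\,\hat b$.
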